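\documentclass[11pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\vr}[1]{\mathcal{#1}}
\newcommand{\mt}{\wedge}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\CSP}{\mathit{CSP}}
\newcommand{\SOLVE}{\mathit{SOLVE}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{prb}[thm]{Problem}

\begin{document}

\title[Tractability of SMB algebras]{A short proof of the tractability of the Constraint Satisfaction Problem over Semilattices of Mal'cev Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of A. Bulatov's theorem that the Constraint Satisfaction Problem over any finite semilattice of Mal'cev blocks (SMB algebra) is tractable. For each variable $i$, the algorithm recursively examines the variables whose domains shrink no matter which value is given to $i$. Then it solves one Mal'cev instance. Its correctness follows from one explicit polynomial and an induction on the variables. The only result we quote is the tractability of Mal'cev constraints.
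\end{abstract}

\maketitle

\section{Introduction, history and motivation}

The subject of this paper is the {\em Constraint Satisfaction Problem} (CSP) over SMB algebras, the idempotent algebras which consist of Mal'cev blocks arranged in a semilattice. We reprove that this problem is solvable in polynomial time for every finite SMB algebra, with no restriction on the semilattice, the blocks or the arities of the constraints (Theorem~\ref{main} and Corollary~\ref{templates}).

\subsection{History}

The Dichotomy Conjecture of Feder and Vardi \cite{FV} was proved by Bulatov \cite{Budich} and by Zhuk \cite{Zhdich}. SMB algebras served as a test case on the way. Constraints compatible with a semilattice operation are solved by local propagation, and those compatible with a Mal'cev operation by the algorithms of \cite{BuMalcev} and \cite{BD}, but SMB algebras mix the two behaviors. Markovi\'c and McKenzie settled the cases of a linearly ordered and of a flat semilattice, Mar\'oti \cite{Mtree} the case of a tree, and Bulatov \cite{BuSMB} the general case.

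Markovi\'c, Mar\'oti, McKenzie and Proki\'c \cite{SMB2} published the early results, found a gap in the way \cite{BuSMB} applies Mar\'oti's reduction, and repaired it twice. Their first repair invokes a reduction theorem of Zhuk, whose proof is interwoven with his whole proof of the Dichotomy; see also \cite{BDMPU}. Their second repair follows Bulatov. It needs Mar\'oti's reduction, the minimal sets of Tame Congruence Theory, and a theory of separation of congruence covers.

The result also follows from any proof of the Dichotomy, including the simplified proofs \cite{Busimple} and \cite{Zhsimple}. Very recently Zhuk \cite{Zhuniv} gave a new proof, which constructs terms with special symmetries by an induction starting from supernilpotent Mal'cev algebras, and Bodirsky \cite{Bod} used these terms in a faster algorithm. All these proofs rest on substantial structure theory. The paper \cite{Zhuniv} also mentions announcements of other general algorithms, among them a note by Anthropic. We have not seen those texts and make no comparison with them.

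\subsection{Motivation}

Our aim is a proof which works directly from the definition of an SMB algebra. Several of its ingredients are borrowed. The plan, to enforce a consistency condition by recursion on smaller domains and then to pass to absorbing subuniverses, is Zhuk's \cite{Zhdich}. Our consistency condition is modeled on Bulatov's block-minimality \cite{BuSMB} and on its weakening in \cite{SMB2}, block-2-consistency. The polynomial of Lemma~\ref{collapse} plays the part of Bulatov's collapsing polynomials. Lemma~\ref{splice} and Theorem~\ref{least} adapt his argument with ensembles, as presented in \cite[Subsection 6.6]{SMB2}. Taking meets with an unknown solution is an idea from the early proofs in \cite[Sections 3 and 4]{SMB2}.

What is new is the choice of subinstances. In place of a coherent set for each congruence cover, we use one set $W_i$ for each variable $i$. It consists of $i$ and of the variables whose domains shrink whichever value $i$ takes. Recursion on $W_i$ is possible by definition, so we need neither link partitions nor Mar\'oti's reduction. For a variable $k$ outside $W_i$, some value of $i$ is compatible with all values of $k$, and this lets us write down a collapsing polynomial by a formula. We can then build a solution one value at a time, without ever looking at a congruence lattice.

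\subsection{Overview}

Section 2 fixes the notation and states the result we quote. Section 3 defines SMB algebras and records a few facts about their least blocks. Section 4 contains the main argument, and Section 5 the algorithm. We close with remarks and a problem in Section 6.

\section{Background and Notation}

\subsection{Universal Algebra}

For the basic notions see \cite{BS}. All our algebras are finite and idempotent, so singletons and congruence classes are subuniverses. We write $R\leq\prod_{j\in S}\m A_j$ when $R$ is a (possibly empty) subuniverse of the product, and $R|_T$ for the projection of $R$ to $T\subseteq S$. We call $R$ {\em subdirect} if it projects onto each $A_j$.

A {\em unary polynomial} of $R$ is a map $e(x)=t(x,r_1,\dots,r_m)$, where $t$ is a term and the {\em parameters} $r_1,\dots,r_m$ lie in $R$. It acts on the coordinate $j$ as the map $e_j(u)=t(u,r_1(j),\dots,r_m(j))$. Unary polynomials are closed under composition. A ternary operation $d$ is {\em Mal'cev} if $d(x,y,y)=d(y,y,x)=x$ for all $x,y$.

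\subsection{CSP}

\begin{df}\label{csp}
An {\em instance} $P$ of $\CSP(\m A)$ consists of a finite set $V$ of variables, a subuniverse $A_i$ of $\m A$ for each $i\in V$, called the {\em domain} of $i$, and a finite set of {\em constraints}. A constraint is a pair $(S,R)$, where the {\em scope} $S$ is a nonempty subset of $V$ and $R\leq\prod_{i\in S}\m A_i$ is given by the list of its tuples. A {\em solution} is a tuple $f\in\prod_{i\in V}A_i$ with $f|_S\in R$ for all constraints $(S,R)$. We call $\CSP(\m A)$ {\em tractable} if the existence of a solution can be decided in polynomial time.
\end{df}

We usually take $V=\{1,\dots,n\}$. To {\em tighten} $P$ to subuniverses $B_i\subseteq A_i$ means to replace each $A_i$ by $B_i$ and each constraint $(S,R)$ by $(S,R\cap\prod_{i\in S}B_i)$.

For nonempty $U\subseteq V$, the {\em restriction} $P|_U$ has the variables $U$, with the same domains, and a constraint $(S\cap U,R|_{S\cap U})$ for each constraint $(S,R)$ of $P$ whose scope meets $U$. We denote its set of solutions by $\Sol(U)$. This set is a subuniverse of $\prod_{j\in U}\m A_j$, and it contains $f|_U$ for every solution $f$ of $P$. Also, $\Sol(S)\subseteq R$ for every constraint $(S,R)$.

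Like \cite{BuSMB} and \cite{SMB2}, we use the following theorem without proof.

\begin{thm}[\cite{BuMalcev}, \cite{BD}]\label{malcev}
If $m$ is a Mal'cev operation on a finite set $A$, then $\CSP((A;m))$ is tractable.
\end{thm}

\section{Semilattices of Mal'cev Blocks}

\begin{df}[Definition 3.1 of \cite{SMB2}]
An idempotent algebra $\m A=(A;\mt,d)$, with $\mt$ binary and $d$ ternary, is an {\em SMB algebra} over a congruence $\sim$ if
\begin{enumerate}
\item $(A/{\sim};\mt)$ is a semilattice, and
\item on each $\sim$-class, $x\mt y=x$ holds and $d$ is a Mal'cev operation.
\end{enumerate}
\end{df}

We order $A/{\sim}$ as a meet-semilattice. In proving that $\CSP(\m A)$ is tractable we may assume the identity
\begin{equation}\label{idem}
x\mt(x\mt y)=x\mt y.
\end{equation}
Indeed, let $x\mt'y$ be the result of applying the map $z\mapsto x\mt z$ to $y$ exactly $|A|!$ times. The $|A|!$-th power of any map $A\to A$ equals its own square, so $\mt'$ satisfies \eqref{idem}. The operation $\mt'$ agrees with $\mt$ on $A/{\sim}$ and inside each class, so $(A;\mt',d)$ is an SMB algebra over $\sim$. Since $\mt'$ is a term operation of $\m A$, each instance of $\CSP(\m A)$ is an instance of $\CSP((A;\mt',d))$. From now on $\m A$ is a fixed finite SMB algebra satisfying \eqref{idem}.

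Let $P$ be an instance with nonempty domains. The $\sim$-classes which meet $A_j$ are closed under $\mt$, so there is a least one. Its intersection with $A_j$ is the {\em least block} $M_j$ of $A_j$. Thus $M_j$ is a subuniverse, $d$ is Mal'cev on $M_j$, and
\begin{equation}\label{absorb}
a\mt u\in M_j,\quad u\mt a\in M_j,\quad u\mt v=u\qquad\text{for all }a\in A_j\text{ and }u,v\in M_j.
\end{equation}
A tuple or a solution $r$ is {\em least-block} if $r(j)\in M_j$ for each of its coordinates $j$.

\begin{lm}\label{lower}
Let $R\leq\prod_{j\in S}\m A_j$ be subdirect and $r\in R$. Then $R$ contains a least-block tuple $r'$ such that $r'(j)=r(j)$ whenever $r(j)\in M_j$.
\end{lm}

\begin{proof}
Let $w$ be the meet of all tuples of $R$, in any order and with any bracketing. By subdirectness and \eqref{absorb}, $w$ is least-block. Take $r'=r\mt w$ and use \eqref{absorb} again.
\end{proof}

\begin{lm}\label{decideleast}
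One can decide in polynomial time whether $P$ has a least-block solution.
\end{lm}

\begin{proof}
Put $m(x,y,z)=d(x,y,z)$ if $x\sim y\sim z$. On the remaining triples put $m(x,y,z)=z$ if $x=y$, and $m(x,y,z)=x$ if $x\neq y$. Then $m$ is a Mal'cev operation on $A$ which agrees with $d$ on each $M_j$. So tightening $P$ to the sets $M_j$ gives an instance of $\CSP((A;m))$, and Theorem~\ref{malcev} applies.
\end{proof}

The difficulty of the problem is that a solvable instance may have no least-block solution.

\begin{exmpl}
Let $A=\{0,1,\top\}$, with the classes $\{0,1\}<\{\top\}$. If their arguments are not all $\top$, the operations first replace each $\top$ by the leftmost argument different from $\top$. Then $\mt$ returns the first argument, and $d$ returns the sum modulo $2$. The solution set of a linear equation over $\{0,1\}$, with the tuple $(\top,\dots,\top)$ added, is a subuniverse. So an inconsistent linear system gives an instance which has the constant solution $\top$ but no least-block solution.
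\end{exmpl}

\section{Stable instances and least-block solutions}

\subsection{Test sets}

We say that an instance is {\em dense} if it has a distinguished constraint $(T,R_T)$ for each $T\subseteq V$ with $|T|\in\{1,2\}$, where $R_{\{i\}}=A_i$. For $i\neq k$ and $a\in A_i$ let
\[N_{ik}(a)=\{r(k):r\in R_{\{i,k\}}\text{ and }r(i)=a\}.\]
By idempotence, this is a subuniverse of $\m A_k$.

\begin{df}\label{stabledef}
Let $P$ be a dense instance with nonempty domains. For $i\in V$ put
\[W_i=\{i\}\cup\{k\in V\setminus\{i\}:N_{ik}(a)\neq A_k\text{ for all }a\in A_i\}.\]
The {\em test sets} of $P$ are the sets $W_1,\dots,W_n$ and the scopes of all constraints. We call $P$ {\em stable} if $\Sol(U)|_T=R_T$ for every test set $U$ and every $T\subseteq U$ with $|T|\in\{1,2\}$.
\end{df}

In a stable instance $\Sol(U)$ is subdirect for each test set $U$. Every constraint relation is subdirect as well, since $\Sol(S)\subseteq R$ for each constraint $(S,R)$.

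For the rest of this section we fix a stable instance $P$ and a solution $f$ of $P$, and we put
\[F_j=\{u\in M_j:f(j)\mt u=u\}.\]
By \eqref{idem} and \eqref{absorb}, $f(j)\mt u\in F_j$ for all $u\in M_j$.

\subsection{An explicit collapsing polynomial}

\begin{lm}\label{collapse}
Let $U$ be a test set and $i\in U$. There is a unary polynomial $e$ of $\Sol(U)$ such that
\begin{enumerate}
\item[(a)] $e_j(M_j)\subseteq M_j$ for all $j\in U$,
\item[(b)] $e_i(u)=u$ for all $u\in F_i$, and
\item[(c)] $e_k$ is constant on $M_k$ for all $k\in U\setminus W_i$.
\end{enumerate}
\end{lm}

\begin{proof}
Fix $k\in U\setminus W_i$. By the definition of $W_i$, there is $a\in A_i$ with $N_{ik}(a)=A_k$. Since $\Sol(U)|_{\{i,k\}}=R_{\{i,k\}}$, we can choose $p,q\in\Sol(U)$ with
\[p(i)=q(i)=a,\qquad p(k)=f(k),\qquad q(k)\in M_k.\]
Consider the following polynomial of $\Sol(U)$:
\[e^k(x)=d(f|_U\mt x,\;p\mt x,\;q\mt x).\]
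If $x(j)\in M_j$, then by \eqref{absorb} the three arguments of $d$ lie in $M_j$ at the coordinate $j$. Hence $e^k$ satisfies (a), and the Mal'cev identities give
\begin{align*}
e^k_i(u)&=d(f(i)\mt u,\;a\mt u,\;a\mt u)=f(i)\mt u=u&&\text{for }u\in F_i,\\
e^k_k(u)&=d(f(k)\mt u,\;f(k)\mt u,\;q(k)\mt u)=q(k)\mt u=q(k)&&\text{for }u\in M_k.
\end{align*}
Let $e$ be the composition, in any order, of all $e^k$ with $k\in U\setminus W_i$ (the identity map if there are none). Then (a) and (b) hold because they hold for every factor. For (c), all factors map $M_k$ into itself, and one of them is constant on $M_k$.
\end{proof}

\subsection{Constructing a least-block solution}

The next lemma copies the value at $i$ from one partial solution to another, and keeps all agreements between the two.

\begin{lm}\label{splice}
Let $U$ be a test set and $i\in U$. Let $g\in\Sol(U)$ and $h\in\Sol(W_i)$ be least-block tuples with $g(i),h(i)\in F_i$. Then there is a least-block $g'\in\Sol(U)$ such that $g'(i)=h(i)$, and $g'(j)=g(j)$ for each $j\in U$ which satisfies $j\notin W_i$ or $g(j)=h(j)$.
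\end{lm}

\begin{proof}
Take $e$ from Lemma~\ref{collapse}, and define a least-block tuple $y$ on $U$ by
\[y(j)=\begin{cases}e_j(h(j))&\text{if }j\in U\cap W_i,\\ e_j(g(j))&\text{if }j\in U\setminus W_i.\end{cases}\]

We claim that $y\in\Sol(U)$. Let $(S,R)$ be a constraint of $P$ whose scope meets $U$. As $h\in\Sol(W_i)$ and $R\neq\emptyset$, some $r\in R$ agrees with $h$ on $S\cap W_i$. By Lemma~\ref{lower} we may choose $r$ to be least-block. Then $y(j)=e_j(r(j))$ for all $j\in S\cap U$: if $j\in W_i$ this holds because $r(j)=h(j)$, and otherwise because $e_j$ is constant on $M_j$. The parameters of $e$ lie in $\Sol(U)$, so their restrictions to $S\cap U$ lie in $R|_{S\cap U}$. Thus $y|_{S\cap U}$ is the value of a term at tuples of $R|_{S\cap U}$, and so it belongs to $R|_{S\cap U}$. This proves the claim.

Now $g'=d(y,e(g),g)$ is a least-block element of $\Sol(U)$. By Lemma~\ref{collapse}~(b),
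\[g'(i)=d(h(i),g(i),g(i))=h(i).\]
If $j\notin W_i$ or $g(j)=h(j)$, then $y(j)=e_j(g(j))$, and so $g'(j)=g(j)$.
\end{proof}

\begin{thm}\label{least}
If a stable instance has a solution, then it has a least-block solution.
\end{thm}

\begin{proof}
We choose values $s(1)\in F_1,\dots,s(n)\in F_n$ one after another, so that the following holds for $i=0,1,\dots,n$:
\begin{enumerate}
\item[$(*_i)$] for each test set $U$ there is a least-block $g_U\in\Sol(U)$ such that $g_U(j)=s(j)$ for all $j\in U$ with $j\leq i$.
\end{enumerate}
Lemma~\ref{lower}, applied to $\Sol(U)$, gives $(*_0)$.

Assume $(*_{i-1})$. Replace each $g_U$ by $f|_U\mt g_U\in\Sol(U)$. This does not change the values $s(j)\in F_j$ with $j<i$, and now $g_U(j)\in F_j$ for all $j\in U$. Put $h=g_{W_i}$ and $s(i)=h(i)$. If $i\notin U$, we keep $g_U$. If $i\in U$, we replace $g_U$ by the tuple $g'$ which Lemma~\ref{splice} gives for $g=g_U$ and $h$. Then $g'(i)=s(i)$. Each $j\in U$ with $j<i$ satisfies $j\notin W_i$ or $g(j)=s(j)=h(j)$, so $g'(j)=g(j)=s(j)$. This proves $(*_i)$.

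Finally, the scope of any constraint $(S,R)$ is a test set, so $(*_n)$ gives $s|_S\in\Sol(S)\subseteq R$. Hence $s$ is a least-block solution.
\end{proof}

\section{The algorithm and the proof of tractability}

\begin{thm}\label{main}
For every finite SMB algebra $\m A$, the problem $\CSP(\m A)$ is tractable.
\end{thm}

\begin{proof}
As before, we assume \eqref{idem}. Below, $T$ always denotes a set of one or two variables. The algorithm $\SOLVE(P)$ stops as soon as it outputs an answer.

\begin{enumerate}
\item[{\bf Step 1.}] Make $P$ dense by adding a distinguished constraint $(T,R_T)$ with $R_T=\prod_{j\in T}A_j$ for each $T$.
\item[{\bf Step 2.}] If some domain is empty, output NO. If all domains are singletons, output whether the only assignment is a solution.
\item[{\bf Step 3.}] Compute $W_1,\dots,W_n$. For each test set $U$ and each $T\subseteq U$, compute $\Sol(U)|_T$ as follows.
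\begin{enumerate}
\item[{\bf Step 3.1.}] If $U$ is the scope of a constraint $(U,R)$, find $\Sol(U)$ by checking each tuple of $R$, and project it to $T$.
\item[{\bf Step 3.2.}] Otherwise $U=W_i$ for some $i$. For each $t\in R_T$ and $a\in A_i$, tighten a copy of $P|_{W_i}$ to the domains $\{a\}$ at $i$ and $N_{ik}(a)$ at $k\in W_i\setminus\{i\}$. Tighten it again by intersecting the domain of each $j\in T$ with $\{t(j)\}$, and call $\SOLVE$ on the result. Keep those $t$ for which some $a$ gives YES.
\end{enumerate}
\item[{\bf Step 4.}] If $\Sol(U)|_T\neq R_T$ for some test set $U$ and $T\subseteq U$, choose one such pair and replace $R_T$ by $\Sol(U)|_T$. When $T=\{j\}$, do this by tightening the domain $A_j$. Then go to Step 2.
\item[{\bf Step 5.}] Output whether $P$ has a least-block solution, using Lemma~\ref{decideleast}.
\end{enumerate}

We prove by induction on $\ell\leq|A|$ that $\SOLVE$ is correct and runs in polynomial time on instances whose domains have at most $\ell$ elements. For $\ell=1$ it stops at Step 2, so let $\ell\geq2$.

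Consider a call made in Step 3.2. Its domains are subuniverses. They have fewer than $\ell$ elements, because $|\{a\}|=1$ and $N_{ik}(a)\subsetneq A_k$ for all $k\in W_i\setminus\{i\}$. So the inductive assumption applies to this call. Any $g\in\Sol(W_i)$ with $g(i)=a$ satisfies $g(k)\in N_{ik}(a)$ for all $k\in W_i\setminus\{i\}$. Therefore the call answers YES exactly when some $g\in\Sol(W_i)$ has $g(i)=a$ and $g|_T=t$. Since $\Sol(U)|_T\subseteq R_T$ always holds, Step 3 computes the projections correctly.

The relation $\Sol(U)|_T$ is a subuniverse which contains $f|_T$ for every solution $f$ of $P$. So Step 4 produces a dense instance of $\CSP(\m A)$ with the same solutions. When Step 5 is reached the instance is stable, and the answer is correct by Theorem~\ref{least}.

Initially the relations $R_T$ have at most $n^2\ell^2$ tuples in total, and each return to Step 2 removes at least one of them. Hence Step 3 is executed at most $n^2\ell^2+1$ times. Each execution makes at most $n^3\ell^3$ recursive calls. Their instances have at most $n$ variables and are no longer than the current one. All remaining work takes polynomial time. This completes the induction, and the case $\ell=|A|$ is the theorem.
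\end{proof}

In \cite{SMB2} the result is also stated for multisorted instances over a {\em template} $\vr T$ of SMB algebras. There each domain is one of the algebras in $\vr T$, and the constraint relations are subuniverses of products of domains. The sizes of the algebras are treated as bounded by a constant, so $\vr T$ is finite up to isomorphism. This version follows at once.

\begin{cor}\label{templates}
For every finite set $\vr T$ of finite SMB algebras, the multisorted problem $\CSP(\vr T)$ is tractable.
\end{cor}

\begin{proof}
The product $\m A$ of the members of $\vr T$ is an SMB algebra over the product congruence. By idempotence, fixing all coordinates but one embeds each member of $\vr T$ into $\m A$. These embeddings turn an instance of $\CSP(\vr T)$ into an equivalent instance of $\CSP(\m A)$, to which Theorem~\ref{main} applies.
\end{proof}

\section{Concluding remarks}

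Theorem~\ref{least} has the same conclusion as the consequence of Zhuk's reduction theorem which is used in \cite[Theorem 5.11]{SMB2}. Problem 7.1 of that paper asks for a proof of this consequence which avoids the full proof of the Dichotomy. We have given such a proof with stability in place of cycle consistency and Z-irreducibility, and this is enough for tractability. It does not settle the problem as posed. Z-irreducibility provides solutions of subinstances through given points, whereas Lemma~\ref{collapse} needs them through given pairs.

We have aimed at simplicity rather than speed. For fixed $\m A$, the recursion tree of $\SOLVE$ has $O(n^{5|A|})$ nodes, while the exponent in the running time of the algorithm in \cite{Bod} does not depend on $|A|$. Neither bound is polynomial in $|A|$, which suggests the following question.

\begin{prb}
Is there an algorithm for the CSP over SMB algebras which runs in polynomial time when the operation tables of the algebra are part of the input?
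\end{prb}

\end{document}
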